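\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\hS}{\widehat S}

\begin{document}

\centerline{\Large Automorphisms and Deformations of the Genus Two DAHA}

\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\bigskip

{\footnotesize
Arthamonov and Shakirov deformed the skein algebra of the closed genus two surface by a parameter $t$ and showed that the mapping class group acts on the result. We find all automorphisms of their algebra: they are generated by mapping classes and sixteen sign changes, and only the hyperelliptic involution acts trivially. We then answer their question about higher genus in the negative. For generic $q$, the second Hochschild cohomology of the skein algebra of a closed genus $g$ surface has dimension $2$ for $g=2$ and dimension $1$ for $g\geq3$. Hence their algebra accounts for all formal deformations in genus two, while in higher genus every formal deformation is a change of $q$. Near $q=1$ the same rigidity holds for quantized $SL_N$ character varieties whenever $g,N\geq2$ and $(g,N)\neq(2,2)$.
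}

\section{Introduction}

The spherical double affine Hecke algebra (DAHA) of type $A_1$ \cite{Ch} deforms the skein algebra of the torus by a second parameter $t$, and the action of $SL(2,\ZZ)$ survives the deformation. Arthamonov and Shakirov \cite{AS} found a counterpart for the closed genus two surface $\Sigma_2$. It is the algebra $\cA$ generated over $\mathbf k=\CC(q^{1/4},t^{1/4})$ by the six operators
\begin{equation}\label{eq:operators}
O_{B_l}=x_l+x_l^{-1},\qquad
O_{A_l}=\sum_{a,b=\pm1}ab\,\frac{t^{1/2}x_i^ax_j^b+t^{-1/2}x_i^{-a}x_j^{-b}-x_l-x_l^{-1}}{(x_i-x_i^{-1})(x_j-x_j^{-1})}\,\delta_i^a\delta_j^b .
\end{equation}
Here $\{i,j,l\}=\{1,2,3\}$, the shift $\delta_i$ multiplies $x_i$ by $q^{1/2}$, and our $x_l$, $B_l$ are called $x_{ij}$, $B_{ij}$ in \cite{AS}. The main theorem of \cite{AS} is that the mapping class group $\Mod(\Sigma_2)$ acts on $\cA$ by outer automorphisms. That paper asks whether a similar two-parameter algebra exists in genus $g>2$, or for $SL_N$ with $N>2$.

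Cooke and Samuelson \cite{CS} identified the specialization $t=q$ with the skein algebra. Arthamonov \cite{Ar} found a presentation of $\cA$, proved flatness, and raised the problem of classifying deformations of skein algebras, which was understood in genus one \cite{Ob}. The algebra also has a cluster realization \cite{Cl} and a presentation by subsurface relations \cite{Sar}. As far as we know, neither its automorphism group nor the answer in higher genus has been determined.

In this paper we first make the theorem of \cite{AS} sharp. If $\iota$ denotes the hyperelliptic involution, then (Theorem \ref{thm:aut})
\[
\mathrm{Aut}_{\mathbf k}(\cA)=\mathrm{Out}_{\mathbf k}(\cA)\simeq H^1(\Sigma_2;\ZZ/2)\rtimes\big(\Mod(\Sigma_2)/\langle\iota\rangle\big).
\]
This is a quantum analogue of the theorem of March\'e and Simon \cite{MS} on automorphisms of character varieties. The idea of using valuations is theirs. In place of their use of real trees we run a Euclidean algorithm on the operators (\ref{eq:operators}).

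We then show that the theorem of \cite{AS} does not extend to higher genus, because the parameter $t$ does not exist there. For the skein algebra $S(\Sigma_g)$ at generic $q$ we prove (Theorem \ref{thm:HH})
\[
\dim\HH^2\big(S(\Sigma_2)\big)=2,\qquad \dim\HH^2\big(S(\Sigma_g)\big)=1\quad\text{for }g\geq3,
\]
and we deduce a list of all formal deformations (Corollary \ref{cor:deformations}). No mapping class group action and no regularity at $q=1$ is assumed. The proof has two parts. The first works in power series around $q=1$ and covers all $SL_N$ (Theorem \ref{thm:formal}). It applies Namikawa's theory of Poisson deformations \cite{Na}, in the spirit of \cite{BK,Lo}. The second is a comparison result (Proposition \ref{prop:comparison}) which removes the power series for $N=2$.

\section{Curve operators}

Throughout, $\Sigma_g$ is a closed oriented surface of genus $g\geq2$ and $s=q^{1/4}$. Curves are essential simple closed curves up to isotopy. A multicurve is a disjoint union of curves, possibly empty, and $i(\cdot,\cdot)$ is the geometric intersection number. For standard facts on surfaces, including the change of coordinates principle, see \cite{FM}. For elements $a,b$ of an algebra put
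\[
[a,b]_q=\frac{s\,ab-s^{-1}ba}{s^2-s^{-2}},\qquad
Q_a(b)=a^2b-(s^2+s^{-2})\,aba+ba^2+(s^2-s^{-2})^2\,b .
\]

Let $S_\Lambda=S_\Lambda(\Sigma_g)$ be the Kauffman bracket skein algebra with parameter $s$ over a ring $\Lambda$. Multicurves form a basis, and the structure constants lie in $\ZZ[s^{\pm1}]$. For a curve $\gamma$ we call $i(\gamma,\mu)$ the \emph{$\gamma$-degree} of a multicurve $\mu$. It defines an algebra filtration.

\begin{definition}
If $i(\gamma,\mu)=m>0$, let $\sigma_\gamma\mu$ be obtained by cutting $\mu$ along $\gamma$ and regluing with a cyclic shift of the $m$ endpoints by one step.
\end{definition}

In Dehn--Thurston coordinates, $\sigma_\gamma$ adds one to the twist along $\gamma$ and changes nothing else. So it acts freely, and it preserves the $\eta$-degree whenever $i(\gamma,\eta)=0$. If $\gamma\neq\eta$ are disjoint, then $\sigma_\gamma,\sigma_\eta$ generate a free action of $\ZZ^2$ on the multicurves meeting both. The next lemma is well known.

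\begin{lemma}\label{lem:leading}
On multicurves of $\gamma$-degree $m>0$, modulo lower degree, $[\gamma,\cdot\,]$ and $Q_\gamma$ act respectively as
\[
(s^m-s^{-m})(\sigma_\gamma-\sigma_\gamma^{-1}),\qquad
(s^{2m}+s^{-2m}-s^2-s^{-2})(\sigma_\gamma^2+\sigma_\gamma^{-2}-s^2-s^{-2}).
\]
If a curve $\beta$ meets $\gamma$ once, then $Q_\gamma(\beta)=0$ and $[\beta,\gamma]_q$ is the Dehn twist of $\beta$ about $\gamma$.
\end{lemma}
\begin{proof}
Resolve the $m$ crossings of $\gamma\mu$. If two consecutive crossings are smoothed differently, the degree drops. The two remaining resolutions give $s^m\sigma_\gamma\mu+s^{-m}\sigma_\gamma^{-1}\mu$, which fixes the direction of $\sigma_\gamma$. For $\mu\gamma$ replace $s$ by $s^{-1}$. When $m=1$ there are no other terms. All claims follow by substitution.
\end{proof}

Now let $g=2$. Denote the curves $A_1,B_3,A_2,B_1,A_3,B_2$ by $c_1,\dots,c_6$ and their operators by $O_1,\dots,O_6$, with indices modulo $6$. Consecutive curves meet once and the others are disjoint. Put
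\[
\Gamma=\mathbf k[O_{B_1},O_{B_2},O_{B_3}],\qquad \tau=q^{1/2}t^{-1/2}+q^{-1/2}t^{1/2}.
\]
We rely on the following published results.

\begin{itemize}
\item[(AS)] \cite{AS} The algebra $\cA$ preserves $\Gamma$. Consecutive generators satisfy $Q_{O_i}(O_{i\pm1})=0$, and the others commute. The group $\Mod(\Sigma_2)$ acts on $\cA$, with $\iota$ acting trivially. The twist $T_i$ about $c_i$ sends $O_{i\pm1}$ to $[O_{i\pm1},O_i]_q$ and fixes the other generators, and $T_i^{-1}$ sends $O_{i\pm1}$ to $[O_i,O_{i\pm1}]_q$. The product $T_1\cdots T_5$ sends $O_i$ to $O_{i+1}$. The twist about $B_l$ is induced by $\delta_l\mapsto s\,x_l\delta_l$. (The action is stated in \cite{AS} for the image of $\cA$ in $\mathrm{End}\,\Gamma$. This image is isomorphic to $\cA$, by linear independence of characters.)

\item[(CS)] \cite{CS} At $t=q$ the operators generate an algebra isomorphic to $S_{\CC(s)}(\Sigma_2)$, with $O_i\mapsto\pm c_i$.

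\item[(Ar)] \cite{Ar} Put $O_{i,i+1}=[O_i,O_{i+1}]_q$ and $O_{i,i+1,i+2}=[O_{i,i+1},O_{i+2}]_q$. Together with the $O_i$ these are fifteen distinct elements $O_J$. They satisfy an explicit list of relations over $\CC[s^{\pm1},\tau]$. The list expresses each commutator as $s-1$ times a polynomial in the $O_J$, and it includes
\begin{align}
\tau\,O_i&=s^{-2}O_{i+2}O_{i+4}+s^2O_{i+3}O_{i+2,i+3,i+4}-O_{i+2,i+3}O_{i+3,i+4},\label{eq:J1}\\
\tau\,(O_{i,i+1}-s^{-1}O_iO_{i+1})&=s^{-2}O_{i+3,i+4}O_{i+1,i+2,i+3}-s^{-4}O_{i+3}O_{i+5,i}-O_{i+4}O_{i+1,i+2}.\label{eq:J2}
\end{align}
At $\tau=2$ the relations present the skein algebra. At $s=1$, $\tau=2$ they present the coordinate ring of the $SL_2$ character variety, the $O_J$ being traces of the corresponding curves up to sign. Setting all $O_J=2$ gives a point of this variety.
\end{itemize}

Let $\cA^\circ$ be the $\CC(s)[\tau]$-subalgebra generated by the $O_i$. It is stable under $\Mod(\Sigma_2)$, and (CS) gives a surjection $\spe:\cA^\circ\to S_{\CC(s)}(\Sigma_2)$ with $\tau\mapsto2$.

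\begin{lemma}\label{lem:curves}
There are elements $O_\gamma\in\cA^\circ$, indexed by nonseparating curves, with $O_{c_i}=O_i$ and $f(O_\gamma)=O_{f(\gamma)}$ for all $f\in\Mod(\Sigma_2)$. They satisfy $\spe(O_\gamma)=\pm\gamma$. Moreover:
\begin{enumerate}
\item $O_\alpha=\pm O_\beta$ only if $\alpha=\beta$;
\item $O_\alpha$ and $O_\beta$ commute if and only if $i(\alpha,\beta)=0$;
\item if they do not commute, then $Q_{O_\alpha}(O_\beta)=0$ if and only if $i(\alpha,\beta)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The stabilizer of $c_1$ is generated by $T_1,T_3,T_4,T_5$ and $\iota$, all of which fix $O_1$. So $O_{f(c_1)}=f(O_1)$ is well defined, and it equals $O_i$ for $c_i$ by (AS). Choose the direction of Dehn twists as in Lemma \ref{lem:leading}. Checking on generators, $\spe$ intertwines $T_i$ with the geometric twist, possibly composed with the automorphism $\mu\mapsto(-1)^{i(c_i,\mu)}\mu$. Hence $\spe(O_\gamma)=\pm\gamma$, which gives the first claim.

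Two distinct nonseparating curves with intersection number $0$ or $1$ can be moved to $(c_1,c_3)$ or $(c_1,c_2)$. This gives the ``if'' statements. The ``only if'' statements follow by applying $\spe$ and Lemma \ref{lem:leading}.
\end{proof}

\section{Automorphism Group}

The substitutions $\delta_l\mapsto-\delta_l$ and $(x_i,x_j)\mapsto(-x_i,-x_j)$ change the signs of two of the $O_{A}$, respectively two of the $O_{B}$, and fix the other generators. They generate a group of sixteen automorphisms $O_i\mapsto\chi(c_i)O_i$, where $\chi\in H^1(\Sigma_2;\ZZ/2)$ is viewed as a $\pm1$-valued character. The formula for $T_i$ shows that $\Mod(\Sigma_2)$ normalizes this group and acts on it in the natural way. Any choice of signs for $O_2,O_3,O_4,O_5$ is realized by exactly one $\chi$.

\begin{definition}
A \emph{theta triple} consists of three distinct, pairwise disjoint, nonseparating curves on $\Sigma_2$. A \emph{degree} on a skew field $E\supset\mathbf k$ is a homomorphism $\deg:E^\times\to\ZZ$, trivial on $\mathbf k^\times$, with $\deg(a+b)\leq\max(\deg a,\deg b)$.
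\end{definition}

Every ordered theta triple is the image of $(B_1,B_2,B_3)$ under a mapping class. Any two distinct disjoint nonseparating curves belong to a theta triple.

\begin{lemma}\label{lem:descent}
Let $E$ be complete with respect to a degree, and let $\psi:\cA\to E$ be an injective homomorphism with $\deg\psi(a)\geq0$ for all $a\neq0$. Then $\deg\psi(O_\alpha)=0$ for at least two nonseparating curves $\alpha$.
\end{lemma}
\begin{proof}
Choose a theta triple which minimizes the largest of its three degrees and, subject to that, their sum. After composing $\psi$ with a mapping class, it is $(B_1,B_2,B_3)$, and the numbers $u_l=\deg\psi(O_{B_l})$ satisfy $u_1\geq u_2\geq u_3\geq 0$. We assume $u_2>0$ and find a better triple.

\emph{Extending $\psi$.} Let $G(z)=z-z^{-1}-z^{-3}-\cdots$ be the series with $G+G^{-1}=z$. Then $G(\xi+\xi^{-1})=\xi$ whenever $\deg\xi>0$. For $i=1,2$ put $\xi_i=G(\psi(O_{B_i}))$, an element of degree $u_i$. Sending $x_i$ to $\xi_i$ extends $\psi|_\Gamma$ to the field $L=\mathbf k(x_1,x_2,O_{B_3})$.

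Let $C$ be the algebra generated by $\Gamma$ and $O_{A_3}$. It lies in $L[\delta_1^{\pm1},\delta_2^{\pm1}]$ and is fixed by the involutions $(x_i,\delta_i)\mapsto(x_i^{-1},\delta_i^{-1})$, $i=1,2$. Their fixed field in $L$ is the fraction field of $\Gamma$. By Galois descent, $L\otimes_\Gamma C\to LC$ is bijective. So $\psi|_C$ extends to a map $\Psi:LC\to E$ which is left $L$-linear and right $C$-linear.

Right multiplication by $\Gamma$ acts on the lines $L\delta^n$ by distinct characters. Hence $LC$ is spanned by monomials $\delta^n$, among them the four $\delta_1^{\pm1}\delta_2^{\pm1}$. If $y=\Psi(\delta^n)\neq0$, then $y$ commutes with $\psi(O_{B_3})$ and
\[
y\,\psi(O_{B_i})\,y^{-1}=s^{2n_i}\xi_i+s^{-2n_i}\xi_i^{-1},\qquad i=1,2.
\]
Conjugation preserves the degree, so it commutes with $G$, and $y\xi_iy^{-1}=s^{2n_i}\xi_i$. Thus $\Psi$ is also right $L$-linear, and therefore a ring homomorphism. In particular $\deg\Psi(\delta_1^a\delta_2^b)=aw_1+bw_2$ for $a,b=\pm1$ and some $w_1,w_2\in\frac12\ZZ$.

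\emph{Twisting.} Let $\gamma(n_1,n_2)$ be the curve $A_3$ twisted $n_1$ times about $B_1$ and $n_2$ times about $B_2$. Its operator lies in $C$. It is obtained from $O_{A_3}$ by multiplying the $(a,b)$ term by $x_1^{an_1}x_2^{bn_2}$ and a constant. Put $r=\max(u_1-u_2,u_3)$. The $(a,b)$ coefficient of $O_{A_3}$ has degree at most $0$ if $a=b$, and at most $r-u_1-u_2$ if $a=-b$. Therefore
\begin{equation}\label{eq:tropical}
\deg\psi(O_{\gamma(n_1,n_2)})\leq\max\big(|w_1'+w_2'|,\ |w_1'-w_2'|+r-u_1-u_2\big),\qquad w_i'=w_i+n_iu_i .
\end{equation}

The curves $\gamma(n_1,n_2)$, $\gamma(n_1+1,n_2-1)$, $B_3$ form a theta triple. Indeed, the complement of $B_3$ is a torus with two holes, and opposite twists about $B_1$ and $B_2$ push one hole once across the first curve.

Choose $n_1,n_2$ with $-u_1<w_1'\leq0\leq w_2'<u_2$. Then (\ref{eq:tropical}) gives the first curve degree less than $u_1$, since $r\leq u_1$. For the second curve, $w_1',w_2'$ are replaced by numbers in $(0,u_1]$ and $[-u_2,0)$. So its degree is less than $u_1$ or at most $r$. If $u_3<u_1$, then $r<u_1$ and the largest degree has dropped. If $u_3=u_1$, the largest degree is unchanged and the sum has dropped. Both contradict the choice of the triple.
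\end{proof}

\begin{proposition}\label{prop:good}
Every $\mathbf k$-algebra automorphism $\varphi$ of $\cA$ sends each $O_\gamma$ to some $\pm O_{\gamma'}$.
\end{proposition}
\begin{proof}
Call $\gamma$ \emph{good} if this holds for $\gamma$. We first show that every theta triple has two good curves. Composing $\varphi$ with a mapping class, it suffices to treat $(B_1,B_2,B_3)$.

On the Ore domain $\mathbf k(x_1,x_2,x_3)[\delta_1^{\pm1},\delta_2^{\pm1},\delta_3^{\pm1}]$ let $\deg\sum f_n\delta^n$ be the largest $n_1+n_2+n_3$ with $f_n\neq0$. Let $E$ be the completed skew field of fractions. Elements of $\cA$ are fixed by all three involutions $(x_l,\delta_l)\mapsto(x_l^{-1},\delta_l^{-1})$. So they have nonnegative degree, and those of degree zero are multiplication operators. The latter lie in $\Gamma$, because $\cA$ preserves $\Gamma$. Lemma \ref{lem:descent} for $\psi=\varphi^{-1}$ now gives two curves $\alpha$ with $P=\varphi^{-1}(O_\alpha)\in\Gamma$.

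Take $\beta$ meeting $\alpha$ once, and a monomial $\delta^n$ occurring in $b=\varphi^{-1}(O_\beta)$. Put $P'=\delta^nP\delta^{-n}$. The coefficient of $\delta^n$ in $Q_P(b)=0$ shows that
\[
Y=\frac{P'-s^{-2}P}{s^2-s^{-2}},\qquad Y'=\frac{s^2P-P'}{s^2-s^{-2}}
\]
satisfy $YY'=1$. Both are Laurent polynomials, so $Y$ is a monomial, and $P=Y+Y^{-1}$. As $P$ is nonconstant and invariant under each $x_l\mapsto x_l^{-1}$, we get $P=\pm(x_l^m+x_l^{-m})$ for some $l$ and some $m\geq1$.

Thus $O_\alpha$ is a polynomial of degree $m$ in $\varphi(O_{B_l})$. Move $\alpha$ to $A_3$ by a mapping class and compare orders in $\delta_1$. Since $O_{A_3}$ has order one, $m=1$. So $\varphi(O_{B_l})=\pm O_\alpha$, and the two curves $\alpha$ give two different $l$ by Lemma \ref{lem:curves}.

Now suppose that some curve is not good. We may assume it is $c_1$. Each of $c_3,c_4,c_5$ lies in a theta triple with $c_1$, so is good. By Lemma \ref{lem:curves} their images form a chain of three distinct curves. The complement of a neighborhood of such a chain in $\Sigma_2$ is an annulus, so the chain is $f(c_3),f(c_4),f(c_5)$ for some $f\in\Mod(\Sigma_2)$. Relation (\ref{eq:J1}) expresses $O_1$ through $O_3,O_4,O_5$, homogeneously in each. Hence $\varphi(O_1)=\pm f(O_1)$, a contradiction.
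\end{proof}

\begin{theorem}\label{thm:aut}
The natural map
\[
H^1(\Sigma_2;\ZZ/2)\rtimes\big(\Mod(\Sigma_2)/\langle\iota\rangle\big)\longrightarrow\mathrm{Aut}_{\mathbf k}(\cA)
\]
is an isomorphism. The only inner automorphism of $\cA$ is the identity.
\end{theorem}
\begin{proof}
Let $\varphi$ be an automorphism. By Proposition \ref{prop:good} and Lemma \ref{lem:curves}, it sends $O_2,\dots,O_5$, up to signs, to the operators of a chain of four curves. All such chains are equivalent under $\Mod(\Sigma_2)$. So after composing with a mapping class and a sign change, $\varphi$ fixes $O_2,\dots,O_5$. These generate $\cA$ by (\ref{eq:J1}), which proves surjectivity.

If a mapping class acts as a sign change, then it fixes every nonseparating curve by Lemma \ref{lem:curves}. Hence it lies in $\langle\iota\rangle$, which proves injectivity. Finally, a unit of $\cA$ and its inverse have degree zero, so they lie in $\Gamma$ and are scalars.
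\end{proof}

\section{Deformations of character varieties}

Let $X$ be the $SL_N(\CC)$ character variety of $\Sigma_g$, with $g,N\geq2$, and let $\cO=\CC[X]$ with the Goldman bracket \cite{Go}. By \cite{BS}, $X$ is irreducible with symplectic singularities, so it is normal. Its smooth locus $U$ consists of the irreducible representations. Let $\omega$ be the symplectic form on $U$, and let $\PD$ be the space of first order Poisson deformations of $X$ up to equivalence.

\begin{proposition}\label{prop:poisson}
\begin{enumerate}
\item If a derivation $\xi$ of $\cO$ satisfies $\xi\{a,b\}-\{\xi a,b\}-\{a,\xi b\}=\lambda\{a,b\}$ with $\lambda\in\CC$, then $\lambda=0$ and $\xi=\{h,\cdot\,\}$ for some $h\in\cO$.
\item $\dim\PD=2$ if $(g,N)=(2,2)$. Otherwise $\PD$ is one-dimensional, spanned by the rescaling of the bracket.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a complex structure on $\Sigma_g$ and let $M$ be the moduli space of stable $SL_N$-bundles. The manifold $U$ is homeomorphic to the moduli space of stable $SL_N$ Higgs bundles \cite{Si}, which contains $T^*M$ as a Zariski open dense subset. If $(g,N)\neq(2,2)$, the complement has codimension at least two \cite[Theorem II.6]{Fa}. In the same range the non-stable locus in the stack of $SL_N$-bundles has codimension at least $(N-1)(g-1)\geq2$, and the stack has Betti numbers $b_1=0$, $b_2=1$ \cite{AB}. Hence
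\[
b_1(U)=0,\qquad b_2(U)=1\qquad\text{for }(g,N)\neq(2,2).
\]
For $(g,N)=(2,2)$, $M$ is the complement of an irreducible quartic in $\mathbb P^3$ \cite{NR}, so again $b_1(U)\leq b_1(M)=0$.

The form $\omega$ is not exact. To see this, let $z(\theta)=\mathrm{diag}(e^{i\theta},e^{-i\theta},1,\dots,1)$ and let $D\in SL_N$ be diagonal with entries of distinct moduli. Send the standard generators $a_1,b_1$ of $\pi_1(\Sigma_g)$ to $Dz(\theta),z(\theta')$. Send $a_2$ to a fixed matrix without zero entries, and the other generators to $1$. These representations are irreducible, so we obtain a compact torus in $U$. The cup product formula for $\omega$ restricts on it to a nonzero constant multiple of $d\theta\wedge d\theta'$.

In the first claim, the hypothesis says that the contraction of $\omega$ with $\xi$ has differential $-\lambda\omega$. So $\lambda=0$, and the contraction is closed. It is exact since $b_1(U)=0$, and $\CC[U]=\cO$ by normality.

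For the second claim we use Namikawa's formula \cite[Introduction and Theorem 5.1]{Na}: $\dim\PD=b_2(\widetilde U)$, where $\widetilde U$ is the minimal resolution of the open set on which $X$ is smooth or has transversal Du Val singularities. Representations that split into ranks $a$ and $N-a$ have codimension $4(g-1)a(N-a)-2$. This is at least $6$ for $(g,N)\neq(2,2)$, so $\widetilde U=U$ and $\dim\PD=1$. The rescaling is nontrivial by the first claim. For $(g,N)=(2,2)$, $\widetilde U$ is obtained from the symplectic resolution of $X$ by removing sixteen fibres of codimension three. That resolution has $b_2=2$ \cite{FeM}.
\end{proof}

\begin{definition}
Let $R=\CC[[\hbar]]$. A \emph{quantization} is an $R$-bilinear associative product $*$ on $\cO[[\hbar]]$ which reduces to the product of $\cO$, and for which $\hbar^{-1}[a,b]$ reduces to a nonzero constant multiple of the Goldman bracket. An $R$-bilinear Hochschild $2$-cocycle $c$ of $*$ is \emph{almost symmetric} if $c(a,b)-c(b,a)$ is always divisible by $\hbar$.
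\end{definition}

Examples are the coboundaries $d\phi$ and the cocycle $\kappa_\hbar$ obtained by applying $\hbar\,\partial_\hbar$ to the structure constants of $*$.

\begin{lemma}\label{lem:span}
There are $r\leq\dim\PD$ almost symmetric cocycles $c_1,\dots,c_r$ such that every almost symmetric cocycle equals $\sum\lambda_jc_j+d\phi$, with $\lambda_j\in R$ and $\phi$ an $R$-linear endomorphism of $\cO[[\hbar]]$. If $(g,N)\neq(2,2)$, one can take $r=1$ and $c_1=\kappa_\hbar$.
\end{lemma}
\begin{proof}
If $c$ is almost symmetric, the product $a*b+\varepsilon c(a,b)$, $\varepsilon^2=0$, is commutative modulo $\hbar$. Its reduction, with the bracket $\hbar^{-1}[\,,]$, is a first order Poisson deformation of $X$. This defines a $\CC$-linear map from almost symmetric cocycles to $\PD$, which sends $\kappa_\hbar$ to the rescaling. Choose $c_j$ mapping to a basis of the image.

Given $c$, subtract a $\CC$-linear combination of the $c_j$ to make its Poisson deformation trivial. Then subtract the coboundary of the linear map $\cO\to\cO$ that trivializes it. Now $c$ is divisible by $\hbar$, and $c(a,b)-c(b,a)$ by $\hbar^2$. So $c/\hbar$ is again an almost symmetric cocycle. Iterate, and sum the resulting $\hbar$-adic series.
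\end{proof}

\begin{theorem}\label{thm:formal}
Let $(g,N)\neq(2,2)$. Let $*'$ be a $\CC[[\hbar,u]]$-bilinear associative product on $\cO[[\hbar,u]]$ which is a quantization $*$ at $u=0$ and is commutative at $\hbar=0$. Then $*'$ is isomorphic to the product obtained from $*$ by a substitution $\hbar\mapsto\hbar f(\hbar,u)$ with $f(\hbar,0)=1$.
\end{theorem}
\begin{proof}
Suppose the two products agree modulo $u^n$ for some $f$. The coefficient of $u^n$ in their difference is an almost symmetric cocycle, hence equals $\lambda\kappa_\hbar+d\phi$. Replace $f$ by $f+\lambda u^n$ and transport $*'$ by $1\pm u^n\phi$. Now they agree modulo $u^{n+1}$, and the process converges.
\end{proof}

Commutativity at $\hbar=0$ can always be achieved by replacing $u$ with $\hbar u$. For $q=e^{4\hbar}$ and $u=\log(t/q)$, this is the usual parametrization $t=q^\beta$ with $\beta$ near $1$.

\section{Deformations of skein algebras}

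We return to $N=2$. Put $K_0=\CC((\hbar))$ and $s=e^\hbar$. After a choice of spin structure \cite{Ba}, $S_R/\hbar\simeq\cO$, and the $\hbar$-adic completion $\hS_R$ is a quantization \cite{BFK,PS}. The algebra $\hS=\hS_R[\hbar^{-1}]$ consists of the possibly infinite sums $\sum a_\mu\mu$ over multicurves with $a_\mu\to0$ in $K_0$. The finite sums form $S_{K_0}$.

\begin{lemma}\label{lem:finite}
Let $\Lambda=\CC[s^{\pm1}]$. The algebra $S_\Lambda$ is finitely generated and Noetherian, and $\HH^2(S_K)=\HH^2(S_\Lambda)\otimes_\Lambda K$ for every field $K\supset\CC(s)$.
\end{lemma}
\begin{proof}
The algebra $S_\Lambda$ is a quotient of the skein algebra of the once-punctured surface. Filter the latter by total intersection number with an ideal triangulation. In the associated graded algebra, a product of multicurves is a unit times the multicurve whose edge coordinates are the sums \cite{AF}. Edge coordinates form a finitely generated monoid. So the graded algebra, and also its enveloping algebra, is generated by finitely many elements that commute up to units. Hence $S_\Lambda$ is finitely generated, and both $S_\Lambda$ and $S_\Lambda\otimes_\Lambda S_\Lambda^{\mathrm{op}}$ are Noetherian. Therefore $S_\Lambda$ has a resolution by finitely generated free bimodules, and its Hochschild cohomology commutes with flat base change.
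\end{proof}

\begin{proposition}\label{prop:comparison}
Let $\phi:S_{K_0}\to\hS$ be a $K_0$-linear map whose coboundary takes values in $S_{K_0}$. Then there is $h\in\hS$ such that $\phi-[h,\cdot\,]$ takes values in $S_{K_0}$. In particular, $\HH^2(S_{K_0})\to\HH^2(S_{K_0},\hS)$ is injective.
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

In genus two, $\cA^\circ$ is torsion free, hence flat, over $\CC(s)[\tau]$. By (Ar) and (CS) there are surjections $S_{\CC(s)}\to\cA^\circ/(\tau-2)\to S_{\CC(s)}$. A surjective endomorphism of a Noetherian ring is bijective, so $\cA^\circ/(\tau-2)\simeq S_{\CC(s)}$. Lifts of the multicurves therefore form a topological basis of the $(\tau-2)$-adic completion of $\cA^\circ$, with structure constants in $\CC(s)[[\tau-2]]$.

\begin{definition}
Let $\kappa$ be the $2$-cocycle of $S_{\CC(s)}(\Sigma_g)$ obtained by applying $s\,\partial_s$ to its structure constants. For $g=2$, let $\kappa'$ be the $2$-cocycle obtained by applying $\partial_\tau$ to the structure constants of $\cA^\circ$ at $\tau=2$.
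\end{definition}

\begin{lemma}\label{lem:independent}
The class of $\kappa$ in $\HH^2(S_{K_0})$ is nonzero. For $g=2$ the classes of $\kappa$ and $\kappa'$ are linearly independent.
\end{lemma}
\begin{proof}
For $g=2$, let $\mathcal B$ be the $R[\tau]$-subalgebra of $\cA^\circ\otimes_{\CC(s)}K_0$ generated by the fifteen $O_J$. These are curve operators, so $\spe$ maps $\mathcal B$ to $S_R$. By (Ar), commutators in $\mathcal B$ are divisible by $\hbar$, and $\spe$ induces $\mathcal B/(\hbar,\tau-2)\simeq\cO$. For $g\geq3$, put $\mathcal B=S_R$ and $\spe=\mathrm{id}$, and omit $\tau$ and $\lambda'$ below.

A \emph{derivation of type} $(\lambda,\lambda')\in R^2$ is an additive map $\partial:\mathcal B\to S_R$ such that
\[
\partial(ab)=\partial a\cdot\spe(b)+\spe(a)\cdot\partial b,\qquad \partial|_R=\lambda\hbar\,\partial_\hbar,\qquad\partial\tau=\lambda'.
\]
Suppose $\lambda\hbar\kappa+\lambda'\kappa'=d\phi$ over $K_0$. Apply $\lambda\hbar\,\partial_\hbar+\lambda'\partial_\tau$ to the coordinates of an element in the multicurve basis, and then set $\tau=2$. This map violates the Leibniz rule exactly by $\lambda\hbar\kappa+\lambda'\kappa'$, and adding $\pm\phi\circ\spe$ repairs it. Since $\mathcal B$ is finitely generated, multiplying by a large power $\hbar^k$ gives a derivation of type $\hbar^k(\lambda,\lambda')$. So it suffices to show that every derivation has type $(0,0)$.

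Let $\partial$ have type $(\lambda,\lambda')$. For $g=2$, apply it to (\ref{eq:J1}) and (\ref{eq:J2}), reduce modulo $\hbar$, and evaluate at the point where all $O_J=2$. Let $y_1,y_2,y_3$ be the averages over $i$ of the values of $\partial O_i$, $\partial O_{i,i+1}$, $\partial O_{i,i+1,i+2}$. Averaging the two relations over $i$ gives
\[
4y_1-4y_2+2y_3=2\lambda'(0),\qquad 4y_1-4y_2+2y_3=-2\lambda'(0).
\]
Hence $\lambda'(0)=0$.

It follows that $\partial$ induces a derivation $\xi$ of $\cO$. Applying $\partial$ to the identity $\hbar\cdot(\hbar^{-1}[a,b])=[a,b]$ gives
\[
\xi\{a,b\}-\{\xi a,b\}-\{a,\xi b\}=-\lambda(0)\{a,b\}.
\]
By Proposition \ref{prop:poisson}, $\lambda(0)=0$ and $\xi$ is the reduction of $\hbar^{-1}[h,\cdot\,]$ for some $h\in S_R$. Then $\hbar^{-1}\big(\partial-\hbar^{-1}[h,\spe(\cdot)]\big)$ is a derivation of type $\hbar^{-1}(\lambda,\lambda')$. By iteration, $\lambda$ and $\lambda'$ are divisible by every power of $\hbar$, so they vanish.
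\end{proof}

\begin{theorem}\label{thm:HH}
Let $K\supset\CC(s)$ be a field. Then $\HH^2(S_K(\Sigma_g))$ has basis $\kappa$ for $g\geq3$, and basis $\kappa,\kappa'$ for $g=2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:finite} we may take $K=K_0$, and every class has a nonzero multiple represented by a cocycle $S_R\times S_R\to\hbar S_R$. Such a cocycle extends to an almost symmetric cocycle of $\hS_R$. By Lemma \ref{lem:span}, the image of $\HH^2(S_K)$ in $\HH^2(S_K,\hS)$ has dimension at most $\dim\PD$. By Proposition \ref{prop:comparison}, so has $\HH^2(S_K)$. Proposition \ref{prop:poisson} and Lemma \ref{lem:independent} finish the proof.
\end{proof}

\begin{corollary}\label{cor:deformations}
Consider any $K[[u]]$-bilinear associative product on $S_K(\Sigma_g)[[u]]$ which is the skein product at $u=0$.
\begin{enumerate}
\item If $g\geq3$, it is isomorphic to the skein product with some parameter $s(u)\in s+uK[[u]]$.
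\item If $g=2$, it is isomorphic to the product of $\cA^\circ$ with some parameters $s(u)\in s+uK[[u]]$ and $\tau(u)\in2+uK[[u]]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose the product agrees modulo $u^n$ with one of the stated form. The coefficient of $u^n$ in the difference is a cocycle, so it equals $\lambda\kappa+\lambda'\kappa'+d\phi$, with $\lambda'=0$ for $g\geq3$. Add $\lambda su^n$ to $s(u)$, add $\lambda'u^n$ to $\tau(u)$, and transport the given product by $1\pm u^n\phi$. This gives agreement modulo $u^{n+1}$.
\end{proof}

\section{Conclusion}

The problem posed in \cite{AS} asks for an algebra with parameters $q,t$ which carries an action of the mapping class group of $\Sigma_g$ and reduces to the quantized character variety at $t=q$. We read ``reduces to'' as flatness, which is what holds for $\cA^\circ$ and for the spherical DAHA. That is, $t-q$ is not a zero divisor and the quotient by it is the skein algebra. The completion of such an algebra at $t=q$ is a formal deformation. By Corollary \ref{cor:deformations}, for $g\geq3$ it is the skein algebra itself with $q$ replaced by a power series in $t-q$. So there is no second parameter, with or without a mapping class group action.

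The source of the difference is visible in Proposition \ref{prop:poisson}. For $g,N\geq2$, the reducible representations have codimension two only when $(g,N)=(2,2)$, and it is this stratum that produces the extra deformation.

Our results have the following limits. Deformations are classified as formal families, and $q$ is an indeterminate; we do not know whether $\HH^2$ can jump at an algebraic value of $q$ that is not a root of unity. For $N\geq3$ we prove rigidity only in power series around $q=1$, because Proposition \ref{prop:comparison} uses the multicurve basis. Theorem \ref{thm:aut}, like the theorem of \cite{AS}, concerns generic $q$ and $t$.

\appendix

\section{Proof of Proposition \ref{prop:comparison}}\label{app}

Write $S=S_{K_0}$. Give $\hS$ the norm $\|\sum a_\mu\mu\|=\max|a_\mu|$, where $|\cdot|$ is the $\hbar$-adic absolute value. If $F$ is the closed span of a set of multicurves, the \emph{reduction} of $\hS/F$ is its unit ball modulo $\hbar$. It is the $\CC$-vector space with basis the remaining multicurves. An operator of norm at most one is an isometry if its reduction is injective.

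Let $F(\gamma,D)$ be the closed span of the multicurves of $\gamma$-degree at most $D$, and let $\hS_\gamma=\bigcup_DF(\gamma,D)$. This is an $S$-subbimodule of $\hS$ containing $S$. Since $S_R/\hbar$ is commutative, $\Delta_\gamma=\hbar^{-1}[\gamma,\cdot\,]$ has norm at most one. So has $\hbar^{-2}Q_\gamma$, because
\[
\hbar^{-2}Q_\gamma(b)=\Delta_\gamma^2b-\hbar^{-2}(s-s^{-1})^2\gamma b\gamma+\hbar^{-2}(s^2-s^{-2})^2b .
\]

\begin{lemma}\label{lem:isometry}
Let $\eta_1,\dots,\eta_r$ be curves disjoint from $\gamma$, and let $D,D_j\geq0$. Then $\Delta_\gamma$ is an isometry on the quotient of $\hS$ by $F(\gamma,D)+\sum_jF(\eta_j,D_j)$. If $D\geq1$, then $\hbar^{-2}Q_\gamma$ is an isometry on $\hS/F(\gamma,D)$.
\end{lemma}
\begin{proof}
Both operators preserve the subspaces in question. By Lemma \ref{lem:leading}, their reductions act on the top part, of $\gamma$-degree $m>D$, as
\[
2m(\sigma_\gamma-\sigma_\gamma^{-1})\qquad\text{and}\qquad4(m^2-1)(\sigma_\gamma-\sigma_\gamma^{-1})^2 .
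\]
These are injective, since $\sigma_\gamma$ permutes the remaining multicurves freely.
\end{proof}

Let $\phi$ be as in the proposition. It is a derivation modulo $S$. We first make it inner modulo each $\hS_\gamma$, and then glue.

\begin{lemma}\label{lem:local}
For each nonseparating curve $\gamma$ there is $h_\gamma\in\hS$ such that $\phi-[h_\gamma,\cdot\,]$ takes values in $\hS_\gamma$.
\end{lemma}
\begin{proof}
Choose curves $\eta_1,\dots,\eta_r\neq\gamma$ which lie in the complement of $\gamma$ and fill it. A multicurve disjoint from all of them has $\gamma$-degree zero. Applying $\phi$ to $[\gamma,\eta_j]=0$ gives
\begin{equation}\label{eq:koszul}
\Delta_\gamma\phi(\eta_j)-\Delta_{\eta_j}\phi(\gamma)\in S .
\end{equation}
Choose $D\geq0$ such that these $r$ elements lie in $F(\gamma,D)$, and put $W=\hS/F(\gamma,D)$. We claim that the class of $\phi(\gamma)$ lies in $\Delta_\gamma W$.

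Suppose not. The subspace $\Delta_\gamma W$ is closed, by Lemma \ref{lem:isometry}, and the norm is discrete. So after subtracting an element of this subspace and rescaling, we get $a\in W$ of norm one and at distance one from $\Delta_\gamma W$. By (\ref{eq:koszul}), and because $\Delta_\gamma$ commutes with $\Delta_{\eta_j}$, we have $\Delta_{\eta_j}a=\Delta_\gamma b_j$ for some $b_j\in W$. Here $\|b_j\|\leq1$ by Lemma \ref{lem:isometry}. In the reduction $\overline W$ we thus have
\[
\bar a\notin\Delta_\gamma\overline W,\qquad\Delta_{\eta_j}\bar a\in\Delta_\gamma\overline W\quad\text{for all }j .
\]

Change $\bar a$ by an element of $\Delta_\gamma\overline W$ so that its $\gamma$-degree $m>D$ is as small as possible. Let $V$ be the $\CC$-span of the multicurves of $\gamma$-degree $m$, regarded as a graded piece of $\overline W$. By minimality, the top part of $\bar a$ has a nonzero class $v$ in
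\[
V'=V/(\sigma_\gamma-\sigma_\gamma^{-1})V .
\]
Each $\Delta_{\eta_j}$ acts on $V'$, since it preserves the filtration and commutes with $\Delta_\gamma$. It kills $v$, since $\Delta_\gamma$ preserves the $\gamma$-degree of every nonzero element of $\overline W$.

The orbits of $\sigma_\gamma^2$ form a basis of $V'$. The $\eta_j$-degree is constant on each orbit, and $\sigma_{\eta_j}$ acts freely on the orbits where it is positive. By Lemma \ref{lem:leading} for $\eta_j$, an element of $V'$ of positive $\eta_j$-degree is not killed by $\Delta_{\eta_j}$. So $v$ involves only multicurves disjoint from all $\eta_j$. These have $\gamma$-degree $0<m$, a contradiction. The claim follows.

Hence there is $h_\gamma$ such that $\psi=\phi-[h_\gamma,\cdot\,]$ satisfies $\psi(\gamma)\in\hS_\gamma$. The map $\psi$ is a derivation modulo $\hS_\gamma$. If a curve $\beta$ has $i(\gamma,\beta)=0$ or $1$, apply $\psi$ to $[\gamma,\beta]=0$ or to $Q_\gamma(\beta)=0$. This gives $\Delta_\gamma\psi(\beta)\in\hS_\gamma$ or $Q_\gamma(\psi(\beta))\in\hS_\gamma$, and so $\psi(\beta)\in\hS_\gamma$ by Lemma \ref{lem:isometry}.

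By a theorem of Santharoubane \cite{San}, $S$ is generated by any finite set of nonseparating curves that pairwise meet at most once and whose twists generate $\Mod(\Sigma_g)$. The Humphries curves are such a set, and we may take $\gamma$ to be one of them. Thus $\psi(S)\subset\hS_\gamma$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\gamma,\gamma'$ be nonseparating with $i(\gamma,\gamma')\leq1$. For $D$ large, $h_\gamma$ and $h_{\gamma'}$ have the same coefficient at every multicurve $\mu$ with $i(\gamma,\mu)>D$ and $i(\gamma',\mu)>D$.
\end{lemma}
\begin{proof}
The difference $e=h_\gamma-h_{\gamma'}$ satisfies $[e,S]\subset\hS_\gamma+\hS_{\gamma'}$. If the curves are disjoint, then $\Delta_\gamma e\in F(\gamma,D)+F(\gamma',D)$ for large $D$. By Lemma \ref{lem:isometry}, $e$ lies in the same space, which is the claim.

Suppose they meet once, and let $T$ be a one-holed torus neighborhood of $\gamma\cup\gamma'$. Choose finitely many curves $\epsilon_j$ which lie in the complement of $T$ and fill it. For large $D$ all $\Delta_{\epsilon_j}e$ lie in $F(\gamma,D)+F(\gamma',D)$. By Lemma \ref{lem:isometry},
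\[
e\in F(\epsilon_j,0)+F(\gamma,D)+F(\gamma',D)\qquad\text{for every }j .
\]
This proves the claim unless $\mu$ is disjoint from all $\epsilon_j$, that is, unless $\mu$ lies in $T$.

Take two disjoint properly embedded arcs in $T$. The first misses $\gamma$ and crosses $\gamma'$ once, and the second misses $\gamma'$ and crosses $\gamma$ once. Their endpoints alternate on $\partial T$. The complement of $T$ has positive genus, so they can be closed up there to disjoint curves $\eta,\eta'$, which are nonseparating. In the sequence $\gamma,\eta,\eta',\gamma'$ consecutive curves are disjoint. For $\mu\subset T$, algebraic intersection numbers give
\[
i(\eta,\mu)\geq i(\gamma,\mu),\qquad i(\eta',\mu)\geq i(\gamma',\mu).
\]
So the disjoint case, applied three times, proves the claim for these $\mu$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Let $\mathcal C$ be the set of Humphries curves, and choose $D$ which works in Lemma \ref{lem:glue} for all pairs in $\mathcal C$. Define $h\in\hS$ as follows. Its coefficient at $\mu$ is that of $h_\gamma$ if $i(\gamma,\mu)>D$ for some $\gamma\in\mathcal C$, and is zero otherwise. Then $h-h_\gamma\in F(\gamma,D)$ for every $\gamma\in\mathcal C$. By Lemma \ref{lem:local}, $\phi-[h,\cdot\,]$ takes values in $\bigcap_{\gamma\in\mathcal C}\hS_\gamma$. The curves of $\mathcal C$ fill $\Sigma_g$, so only finitely many multicurves meet each of them at most a given number of times. Hence this intersection is $S$. The last statement follows because $\phi$ and $\phi-[h,\cdot\,]$ have the same coboundary.
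\end{proof}

\end{document}
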